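\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
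\numberwithin{equation}{section}

\title[Absolutely continuous spectrum and the enhanced area law]
{Absolutely continuous spectrum and the enhanced area law for arbitrary one-dimensional potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entanglement entropy of free fermions governed by a Jacobi matrix or by a one-dimensional Schr\"odinger operator. For arbitrary bounded coefficients we prove that it grows at least logarithmically at almost every Fermi energy in the essential support of the absolutely continuous spectrum, and we find its exact asymptotics where this spectrum has multiplicity two. No periodicity, ergodicity, decay or smoothness is assumed. The formula covers all intervals containing a fixed point, and its two extreme cases are the Calabrese--Cardy law and the Eisler--Peschel law for a defect.
\end{abstract}

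\maketitle

\section{Introduction} \label{sec:1}

Let $X$ stand for $\ZZ$ with the counting measure or for $\RR$ with the Lebesgue measure. Spatial intervals are always intersected with $X$, so on $\ZZ$ integrals over them are sums. Consider, respectively, the expression
\[
	(\ell u)(x) = a_x u(x+1) + b_x u(x) + a_{x-1} u(x-1)
	\quad \text{or} \quad
	\ell u = -u'' + V u,
\]
where $a_x > 0$, $b_x \in \RR$, and $V$ is real and locally integrable. We assume throughout that $\ell$ is in the limit point case at $\pm\infty$ and that the resulting self-adjoint operator $H$ on $L^2(X)$ is bounded below. Both assumptions hold when the coefficients are bounded. We shall also consider the operator $H_+$ on $L^2((0,\infty))$ with the boundary condition $u(0)=0$, in which case the assumptions concern only this half-line.

The ground state of free fermions with \emph{Fermi energy} $E \in \RR$ is described by the projection $P = \one_{(-\infty,E)}(H)$. For a bounded interval $\Lambda$ put $T_\Lambda = \one_\Lambda P \one_\Lambda$. The \emph{entanglement entropy} of order $\alpha>0$ is
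\[
	S_\alpha(\Lambda) = \tr h_\alpha(T_\Lambda), \qquad
	h_\alpha(\lambda) = \frac{\log ( \lambda^\alpha + (1-\lambda)^\alpha )}{1-\alpha},
\]
where the limiting function $h_1(\lambda) = -\lambda \log \lambda - (1-\lambda) \log(1-\lambda)$ gives the von Neumann entropy.

For constant coefficients and $E$ inside the spectrum one has the \emph{enhanced area law}
\begin{equation} \label{eq:CC}
	S_1\big( (-r,r] \big) = \tfrac{1}{3} \log r + o(\log r), \quad r \to \infty,
\end{equation}
see Landau--Widom \cite{LW}, Jin--Korepin \cite{JK} and Leschke--Sobolev--Spitzer \cite{LSS}. It agrees with the prediction of conformal field theory, often called the Calabrese--Cardy law \cite{CC}. Pfirsch and Sobolev \cite{PS} proved \eqref{eq:CC} for smooth periodic $V$. M\"uller and Schulte \cite{MS} treated bounded compactly supported $V$, obtaining in one dimension the exact coefficient for $\alpha>1$. Recently Ma and Zheng \cite{MZ} established the corresponding formula in the semiclassical regime. On the other hand, strong localization at $E$ keeps the entropy bounded, see \cite{PSh} and the references there, although pure point spectrum allows logarithmic growth at isolated energies \cite{MPS}.

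These results lead to the following problem: \emph{does absolutely continuous spectrum alone force the enhanced area law, and with what coefficient?} The lack of a method for general potentials is pointed out in \cite{MS}, and the expected link with the spectral type is discussed by Pastur and Shamis \cite{PSh}. Pfeiffer and Spitzer \cite{PfSp} showed that the Landau Hamiltonian on a half-plane has no enhancement, although its spectrum is purely absolutely continuous. They asked which further conditions on such spectrum are needed. We prove that for one-dimensional operators with bounded coefficients none are needed, apart from discarding a null set of energies.

The coefficient is affected by scattering. Eisler and Peschel \cite{EP} found that a defect with transmission amplitude $\sigma \in (0,1]$, placed at an endpoint of $\Lambda$, multiplies the contribution of this endpoint by an \emph{effective central charge} $c(\sigma)$. To write it down, set
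\begin{equation} \label{eq:U}
	U_\sigma(h) = \frac{1}{2\pi} \int_\RR \sum_{\pm}
	h \bigg( \frac{1 \pm \sqrt{1 - \sigma^2 \sech^2 (\pi \xi)}}{2} \bigg) \ud \xi.
\end{equation}
In particular (see \cite{LSS} for the second equality),
\[
	U_1(h) = \frac{1}{2\pi^2} \int_0^1 \frac{h(\lambda)}{\lambda(1-\lambda)} \ud \lambda,
	\qquad U_1(h_\alpha) = \frac{1+\alpha}{12\alpha}.
\]
Then $c(\sigma) = 6 U_\sigma(h_1)$, which increases from $0$ to $1$. The derivation in \cite{EP} goes through the planar Ising model with a defect line. For scale-free defects there is also an exact relation with the homogeneous system \cite{CMV, PE}. We are not aware of a mathematical proof for a general defect.

Our hypotheses are stated in terms of Weyl functions. Put $u^{[1]}(t) = -a_t u(t+1)$ on $\ZZ$ and $u^{[1]} = u'$ on $\RR$. For $z \notin \RR$ let $\psi_\pm(\cdot,z)$ be a non-zero solution of $\ell u = zu$ which is square integrable near $\pm\infty$, and let
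\[
	m_\pm(t,z) = \pm \frac{\psi_\pm^{[1]}(t,z)}{\psi_\pm(t,z)}, \qquad m_\pm(z) = m_\pm(0,z).
\]
As functions of $z$, these map the upper half-plane $\CC_+$ holomorphically into itself.

\begin{definition}
We write $E \in \calA_\pm$ if $\lambda \mapsto m_\pm(\lambda+i0)$ has an approximate limit $\eta_\pm \in \CC_+$ at $E$. That is, for every $\epsilon>0$ the set $\{ \lambda : |m_\pm(\lambda+i0) - \eta_\pm| > \epsilon \}$ has Lebesgue density zero at $E$. The \emph{transmission amplitude} at $E \in \calA_+ \cap \calA_-$ is
\begin{equation} \label{eq:sigma}
	\sigma = \frac{2 \sqrt{\Im \eta_+ \Im \eta_-}}{|\eta_+ + \eta_-|} \in (0,1].
\end{equation}
\end{definition}

Measurable functions are approximately continuous almost everywhere, so $\calA_\pm$ differs from the set where $0 < \Im m_\pm(\lambda+i0) < \infty$ by a null set. Hence $\calA_+ \cup \calA_-$ is an essential support of the absolutely continuous spectrum of $H$, and $\calA_+ \cap \calA_-$ is the part of multiplicity two.

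Let $\varphi(\cdot,z)$ and $\theta(\cdot,z)$ solve $\ell u = zu$ with $\varphi(0) = \theta^{[1]}(0) = 0$ and $\varphi^{[1]}(0) = \theta(0) = 1$. Let $\Delta_t = (0,t]$ for $t \geq 0$ and $\Delta_t = (t,0]$ for $t<0$. We define the \emph{Christoffel--Darboux kernel} and an associated length by
\[
	K_t(z,w) = \int_{\Delta_t} \varphi(x,z) \varphi(x,w) \ud x, \qquad
	\tau_t = 1 + \int_{\Delta_t} \big( \varphi(x,E)^2 + \theta(x,E)^2 \big) \ud x.
\]
By the limit point assumption $\tau_t \to \infty$ as $|t| \to \infty$. The main result, Theorem~\ref{thm:main}, gives the asymptotics of $\tr h(T_\Lambda)$ in terms of $\tau_t$ at \emph{every} $E \in \calA_+ \cap \calA_-$. For bounded coefficients it implies (Corollary~\ref{cor:bdd}) that for almost every such $E$, uniformly in $0 \leq l \leq r$,
\begin{equation} \label{eq:intro}
	S_1\big( (-l,r] \big) = \frac{1}{6} \log r + \frac{1}{6} \log(1+l)
	+ \frac{c(\sigma)}{6} \log \frac{r}{1+l} + o(\log r).
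\end{equation}
For $l=r$ this is \eqref{eq:CC}, and for $l=0$ it is the Eisler--Peschel law. At almost every $E \in \calA_+ \cup \calA_-$ we obtain $\liminf S_1((-r,r])/\log r \geq 1/6$. Where the multiplicity is one we claim only this lower bound on the whole line. On the half-line we again have exact asymptotics.

Our approach has points of contact with \'Swiderski's article \cite{Sw}, which builds on Breuer and Duits \cite{BD}. It proves Nevai's condition for a measure $\mu$, namely the concentration at $E$ of the probability measures
\begin{equation} \label{eq:Nevai}
	\ud \omega_n(\lambda) = \frac{K_n(E,\lambda)^2}{K_n(E,E)} \ud \mu(\lambda),
\end{equation}
with no global regularity of $\mu$. The idea is to work at the intrinsic scale $1/K_n(E,E)$, where the local theory of Eichinger, Luki\'c and Simanek \cite{ELS} applies, and to let the unit total mass control everything else. The outcome is then inserted into the trace formula for the variance of continuous linear statistics. The entropy is a trace of the same kind, but it involves a function with a jump at $E$. We keep the intrinsic scale, and similar unit mass arguments appear in Lemma~\ref{lem:Nevai} and Claim~\ref{clm:sign}. The new difficulty is that all scales between $1/K_n(E,E)$ and $1$ contribute equally, and they must be controlled at a point which moves to infinity.

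Section~\ref{sec:2} provides this control. Its main result, Theorem~\ref{thm:transp}, can be viewed as a rescaled form of the theorems of Breimesser--Pearson \cite{BP} and Remling \cite{Re} on reflectionless limits. In Section~\ref{sec:3} we add up the contributions of the scales. The passage from moments to general test functions is the classical one of \cite{LW}. The hyperbolic secant kernel which appears in the limit is known from \cite{LW} and from the work of Frank and Pushnitski \cite{FP}. Section~\ref{sec:4} treats decaying potentials, defects and unbounded Jacobi parameters.

\section{Properties of Weyl functions} \label{sec:2}

In auxiliary statements and in proofs we take $E=0$, which amounts to replacing $\ell$ by $\ell-E$. Constants may depend on $H$ and $E$, but not on points of $X$. Statements involving only $\calA_+$ and points $t>0$ hold also for $H_+$, with the same proofs: one puts $\psi_- = \varphi$ and reads $(-\infty,t]$ as $(0,t]$.

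We first collect standard facts of Weyl theory (see, e.g. \cite{Te1, Te2}). If $\ell u = zu$ and $\ell v = wv$, then $W_t(u,v) = u(t) v^{[1]}(t) - u^{[1]}(t) v(t)$ satisfies
\begin{equation} \label{eq:Green}
	W_t(u,v) - W_{t'}(u,v) = (z-w) \int_{(t',t]} uv.
\end{equation}
In particular, $J_t(u) = -\Im \big( u^{[1]}(t) \overline{u(t)} \big)$ satisfies
\begin{equation} \label{eq:flux}
	J_t(u) = J_0(u) + \Im z \, \| \one_{(0,t]} u \|^2, \quad t \geq 0.
\end{equation}
Fix $t \in X$ and put
\[
	f_-(z) = \one_{\leq t} \frac{\psi_-(\cdot,z)}{\psi_-(t,z)}, \qquad
	f_+(z) = \one_{>t} \frac{\psi_+(\cdot,z)}{\psi_+(t,z)}.
\]
Then $\overline{f_\pm(z)} = f_\pm(\bar z)$ and
\begin{equation} \label{eq:Gram}
	\langle f_\pm(z), f_\pm(w) \rangle = \frac{m_\pm(t,z) - \overline{m_\pm(t,w)}}{z - \bar w}, \quad z \neq \bar w.
\end{equation}
The resolvent $G(z) = (H-z)^{-1}$ has the symmetric kernel
\begin{equation} \label{eq:kernel}
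	G(x,x';z) = \frac{\psi_-(x,z) \psi_+(x',z)}{W(\psi_+,\psi_-)}, \quad x \leq x'.
\end{equation}
For real $y \neq 0$ let $u_y$ and $v_y$ be the vectors $f_-(iy)$ and $f_+(-iy)$ divided by their norms. By \eqref{eq:Gram} and \eqref{eq:kernel},
\begin{equation} \label{eq:rank1}
	\one_{\leq t} G(iy) \one_{>t} = \frac{s_t(y)}{2|y|} \langle \cdot, v_y \rangle u_y,
	\quad \text{where} \quad
	s_t(y) = -\frac{2 \sqrt{\Im m_+(t,iy) \Im m_-(t,iy)}}{m_+(t,iy) + m_-(t,iy)}.
\end{equation}

Let $d$ be the hyperbolic distance in $\CC_+$, so that
\begin{equation} \label{eq:hyp}
	\sinh \frac{d(\zeta,\zeta')}{2} = \frac{|\zeta-\zeta'|}{2\sqrt{\Im \zeta \Im \zeta'}}, \qquad
	\cosh \frac{d(\zeta,\zeta')}{2} = \frac{|\zeta-\overline{\zeta'}|}{2\sqrt{\Im \zeta \Im \zeta'}}.
\end{equation}
For $y>0$ the two quantities which matter are
\[
	|s_t(y)| = \sech \frac{d\big( m_+(t,iy), -\overline{m_-(t,iy)} \big)}{2}
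	\quad \text{and} \quad
	q_t(y) = \max_\pm \frac{y \, |\partial_z m_\pm(t,iy)|}{\Im m_\pm(t,iy)}.
\]
Both lie in $[0,1]$, the second one by the Schwarz--Pick lemma. Neither changes if the same M\"obius map from $\mathrm{SL}(2,\RR)$ is applied to $m_+(t,\cdot)$ and to $-m_-(t,\cdot)$.

By \emph{reflection} we mean the change of variable $x \mapsto -x$ on $\RR$, or $x \mapsto 1-x$ on $\ZZ$. The Weyl functions of the reflected operator at $-t$ are $m_\mp(t,\cdot)$ on $\RR$ and $-a_t^2/m_\mp(t,\cdot)$ on $\ZZ$. So reflection exchanges $t$ with $-t$ and $\calA_+$ with $\calA_-$, and it preserves $|s|$, $q$ and $\sigma$. It changes $\tau$ by a factor bounded above and below.

\subsection{The scale of the Christoffel--Darboux kernel}

Write $\varphi_0 = \varphi(\cdot,0)$, $\theta_0 = \theta(\cdot,0)$ and $K_t = K_t(0,0)$. For $\lambda \in \RR$ the map
\[
	\gamma_{t,\lambda}(\zeta) = \frac{\theta^{[1]}(t,\lambda) + \zeta \varphi^{[1]}(t,\lambda)}{\theta(t,\lambda) + \zeta \varphi(t,\lambda)}
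\]
belongs to $\mathrm{SL}(2,\RR)$. Below the scale $1/\tau_t$ we use variation of parameters, as in subordinacy theory \cite{JL}.

\begin{lemma} \label{lem:Gronwall}
Let $\ell u = zu$ and $\mathbf{c}(t) = (c_1(t),c_2(t)) = \big( W_t(u,\varphi_0), W_t(\theta_0,u) \big)$. Then $\mathbf{c}(0) = (u(0),u^{[1]}(0))$, $u^{[1]}(t)/u(t) = \gamma_{t,0}(c_2(t)/c_1(t))$, and
\[
	|\mathbf{c}(t) - \mathbf{c}(0)| \leq \big( e^{|z| \tau_t} - 1 \big) |\mathbf{c}(0)|, \qquad
	\| \one_{\Delta_t} u \|^2 \leq \tau_t e^{2|z|\tau_t} |\mathbf{c}(0)|^2.
\]
\end{lemma}
\begin{proof}
Since $W(\theta_0,\varphi_0)=1$, we have $u = c_1 \theta_0 + c_2 \varphi_0$ and $u^{[1]} = c_1 \theta_0^{[1]} + c_2 \varphi_0^{[1]}$. Put $w = \varphi_0^2 + \theta_0^2$, so that $|u|^2 \leq w |\mathbf{c}|^2$. On $\RR$ formula \eqref{eq:Green} gives $|\mathbf{c}'| \leq |z| w |\mathbf{c}|$. On $\ZZ$ the value $u(x)$ can be computed from $\mathbf{c}(x-1)$ as well as from $\mathbf{c}(x)$, so \eqref{eq:Green} gives
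\[
	|\mathbf{c}(x) - \mathbf{c}(x-1)| \leq |z| w(x) \min \big( |\mathbf{c}(x)|, |\mathbf{c}(x-1)| \big).
\]
In both cases Gr\"onwall's inequality finishes the proof.
\end{proof}

Above the scale $1/K_t$ we use the unit mass of Nevai's measure.

\begin{lemma} \label{lem:Nevai}
Let $t>0$, $y>0$ and $\psi_+(0,iy)=1$. Then
\[
	\| \one_{(0,t]} \varphi(\cdot,iy) \|^2 \geq K_t, \qquad
	\| \one_{>t} \psi_+(\cdot,iy) \|^2 \leq \frac{1}{y^2 K_t}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Green}, $z K_t(z,0) = W_t(\varphi(\cdot,z),\varphi_0)$. If this vanishes, then $(\varphi(t,z),\varphi^{[1]}(t,z))$ is a multiple of a real vector. Hence $J_t(\varphi(\cdot,z)) = 0$, and $z$ is real by \eqref{eq:flux}. So $K_t(\cdot,0)$ is an entire function of order at most $1/2$ with only real zeros, and its Hadamard product shows that $|K_t(iy,0)| \geq K_t$. The first bound now follows from the Cauchy--Schwarz inequality.

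Let $\omega_t$ be the spectral measure of $H_+$ for the unit vector $K_t^{-1/2} \one_{(0,t]} \varphi_0$. On $\ZZ$ this is the measure \eqref{eq:Nevai}. By \eqref{eq:kernel} for $H_+$, the function $(H_+ - iy)^{-1} \one_{(0,t]} \varphi_0$ equals $K_t(iy,0) \psi_+(\cdot,iy)$ on $(t,\infty)$. Thus
\[
	K_t^2 \| \one_{>t} \psi_+(\cdot,iy) \|^2 \leq K_t \int_\RR \frac{\ud \omega_t(\lambda)}{\lambda^2+y^2} \leq \frac{K_t}{y^2}. \qedhere
\]
\end{proof}

\subsection{Sufficient conditions for perfect transmission}

For $\zeta,\zeta' \in \CC_+$ let
\[
	\ang(\zeta,\zeta') = \arcsin \frac{|\zeta-\zeta'|}{|\zeta-\overline{\zeta'}|} = \arcsin \tanh \frac{d(\zeta,\zeta')}{2}.
\]
If one of the points is not in $\CC_+$, we put $\ang(\zeta,\zeta') = \pi/2$. Let $\Pi_z$ be the Poisson measure on $\RR$ at $z \in \CC_+$.

\begin{lemma} \label{lem:Poisson}
If $f,g : \CC_+ \to \CC_+$ are holomorphic, then
\[
	\ang \big( f(z), -\overline{g(z)} \big) \leq
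	\int_\RR \ang \big( f(\lambda+i0), -\overline{g(\lambda+i0)} \big) \ud \Pi_z(\lambda), \quad z \in \CC_+.
\]
\end{lemma}
\begin{proof}
For $\zeta,\zeta' \in \CC_+$ we have
\begin{equation} \label{eq:arg}
	\Big| \arg (\zeta - \overline{\zeta'}) - \frac{\pi}{2} \Big|
	= \arcsin \frac{|\Re (\zeta-\zeta')|}{|\zeta-\overline{\zeta'}|} \leq \ang(\zeta,\zeta'),
\end{equation}
with equality when $\Im \zeta = \Im \zeta'$. Fix $z$. The group $\mathrm{SL}(2,\RR)$ acts transitively on pairs of points at a given distance. So it contains $\gamma$ such that $\gamma(f(z))$ and $\gamma(-\overline{g(z)})$ have equal imaginary parts. The function $\Psi = \gamma \circ f - \gamma \circ (-g)$ maps $\CC_+$ holomorphically into $\CC_+$. Hence $\arg \Psi - \pi/2$ is harmonic and bounded by $\pi/2$, and it is the Poisson integral of its boundary values. Now apply \eqref{eq:arg} to $\zeta = \gamma(f)$ and $\zeta' = \gamma(-\bar g)$, as an equality at $z$ and as an inequality on the boundary, and use the invariance of $\ang$.
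\end{proof}

Suppose that $0 \in \calA_+$. We introduce the comparison solution $\chi = \theta + \overline{\eta_+} \varphi$ and the function $\tilde m(t,z) = -\chi^{[1]}(t,z)/\chi(t,z)$. Since $J_0(\chi) = \Im \eta_+ > 0$, formula \eqref{eq:flux} shows that for $t \geq 0$ the function $\tilde m(t,\cdot)$ is holomorphic near $\CC_+ \cup \RR$ and maps this set into $\CC_+$.

\begin{corollary} \label{cor:uniform}
If $0 \in \calA_+$, then
\begin{equation} \label{eq:uniform}
	\sup_{t \geq 0} d \big( m_+(t,z), -\overline{\tilde m(t,z)} \big) \to 0
\end{equation}
as $z \to 0$ non-tangentially in $\CC_+$.
\end{corollary}
\begin{proof}
If $m_+(\lambda+i0) \in \CC_+$, then $\gamma_{t,\lambda}$ sends $m_+(\lambda+i0)$ to $m_+(t,\lambda+i0)$, and it sends $\eta_+$ to $-\overline{\tilde m(t,\lambda)}$. So Lemma~\ref{lem:Poisson} yields
\[
	\ang \big( m_+(t,z), -\overline{\tilde m(t,z)} \big) \leq \int_\RR \ang \big( m_+(\lambda+i0), \eta_+ \big) \ud \Pi_z(\lambda).
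\]
The right-hand side does not depend on $t$. Its integrand is bounded and has approximate limit $0$ at $0$, so the integral tends to $0$.
\end{proof}

We record three consequences of $0 \in \calA_+$. First, \eqref{eq:uniform} for $t=0$ says that $m_+(z) \to \eta_+$ non-tangentially. Hence
\begin{equation} \label{eq:mbound}
	|m_+(iy)| + \frac{1}{\Im m_+(iy)} \leq C, \quad 0 < y \leq 1.
\end{equation}
Second, \cite[Theorems 1.5 and 1.8]{ELS} give the following: if $m_+(iy)$ has a limit in $\CC_+$ as $y \downarrow 0$, then the Gram matrix of $\varphi_0,\theta_0$ in $L^2((0,t])$, divided by its trace, converges as $t \to \infty$ to a positive definite matrix. Hence
\begin{equation} \label{eq:ELS}
	K_t \leq \tau_t \leq C K_t, \quad t \geq 1.
\end{equation}
Third, let $z=iy$ with $0<y \leq 1$, let $\psi_+(0)=1$, and let $u$ be $\psi_-$ or $\chi$. Then $J_0(u) \geq 0 > J_0(\psi_+)$, so $u$ is a multiple of $\varphi + \beta \psi_+$ for some $\beta \in \CC$. Since $J_0(\varphi+\beta\psi_+) = \Im \beta - |\beta|^2 \Im m_+$, after rescaling $u$ we have
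\begin{equation} \label{eq:beta}
	u = \varphi + \beta \psi_+, \qquad |\beta| \leq \frac{1}{\Im m_+(iy)} \leq C.
\end{equation}

\begin{lemma} \label{lem:res}
Let $0 \in \calA_+$. Then $0$ is not an eigenvalue of $H$, and for $0 < |y| \leq 1$
\begin{align}
	\label{eq:IR}
	|y| \, \| \one_{(0,t]} G(iy) \| &\leq C (|y| \tau_t)^{1/2}, \quad t>0, \\
	\label{eq:leak}
	|y| \, \| \one_{\leq 0} G(iy) \one_{>t} \| &\leq C (|y| \tau_t)^{-1/2}, \quad t \geq 1.
\end{align}
\end{lemma}
\begin{proof}
By complex conjugation we may take $y>0$. If $y \tau_t \geq 1$, then \eqref{eq:IR} is trivial, so let $y \tau_t \leq 1$. Normalize $\psi_\pm$ as in \eqref{eq:beta}. Then $W(\psi_+,\psi_-)=1$, and both solutions have bounded initial data. By \eqref{eq:Gram}, \eqref{eq:kernel} and Lemma~\ref{lem:Gronwall}, the squared Hilbert--Schmidt norm of $\one_{(0,t]} G(iy)$ equals
\[
	\frac{1}{y} \int_{(0,t]} \Im G(x,x;iy) \ud x \leq \frac{1}{y} \int_{(0,t]} |\psi_- \psi_+| \leq \frac{C \tau_t}{y}.
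\]
This proves \eqref{eq:IR}. Letting $y \downarrow 0$ in it, we see that every element of $\ker H$ vanishes on $(0,\infty)$, and so it is zero. Finally, by \eqref{eq:rank1} at the point $0$ and Lemma~\ref{lem:Nevai},
\[
	y \| \one_{\leq 0} G(iy) \one_{>t} \| \leq \frac{\| \one_{>t} \psi_+ \|}{\| \one_{>0} \psi_+ \|} \leq \big( y K_t \Im m_+(iy) \big)^{-1/2}.
\]
Now \eqref{eq:leak} follows from \eqref{eq:mbound} and \eqref{eq:ELS}.
\end{proof}

The next theorem describes transmission through an arbitrary point $t$ at every small scale $y$ which is not comparable with $1/\tau_t$.

\begin{theorem} \label{thm:transp}
Let $t_n \in X$, and let $y_n>0$ tend to $0$.
\begin{enumerate}
\item[(a)] If $0 \in \calA_\pm$, $\pm t_n > 0$ and $y_n \tau_{t_n} \to \infty$, then $q_{t_n}(y_n) \to 0$ and $|s_{t_n}(y_n)| \to 1$.
\item[(b)] If $0 \in \calA_+ \cap \calA_-$ and $y_n \tau_{t_n} \to 0$, then $q_{t_n}(y_n) \to 0$ and $|s_{t_n}(y_n)| \to \sigma$.
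\end{enumerate}
\end{theorem}
\begin{proof}
(a) By reflection it suffices to treat the sign $+$. Note that $t_n \to \infty$. Fix $\alpha>0$, put $y = \alpha y_n$, and normalize $\psi_-$ and $\chi$ at $z=iy$ as in \eqref{eq:beta}. Then $|W(\psi_-,\chi)| \leq C$. For $u \in \{\psi_-,\chi\}$ we get from \eqref{eq:flux}, Lemma~\ref{lem:Nevai} and \eqref{eq:ELS} that
\[
	\sqrt{J_{t_n}(u)} \geq \sqrt{y} \, \| \one_{(0,t_n]} u \| \geq \sqrt{y K_{t_n}} - |\beta| \sqrt{\Im m_+(iy)} \to \infty.
\]
Therefore, by \eqref{eq:hyp},
\begin{equation} \label{eq:compare}
	2 \sinh \frac{d \big( m_-(t_n,iy), \tilde m(t_n,iy) \big)}{2}
	= \frac{|W(\psi_-,\chi)|}{\sqrt{J_{t_n}(\psi_-) J_{t_n}(\chi)}} \to 0.
\end{equation}

Choose $\gamma_n \in \mathrm{SL}(2,\RR)$ sending $m_+(t_n,iy_n)$ to $i$. For $\zeta \in \CC_+$ put
\[
	f_n(\zeta) = \gamma_n \big( m_+(t_n,y_n\zeta) \big), \quad
	\tilde g_n(\zeta) = \gamma_n \big( -\overline{\tilde m(t_n,y_n\zeta)} \big), \quad
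	g_n(\zeta) = \gamma_n \big( -\overline{m_-(t_n,y_n\zeta)} \big).
\]
These are maps of $\CC_+$ into itself. The first is holomorphic, and the other two are antiholomorphic. Since $f_n(i)=i$, every subsequence of $(f_n)$ has a further subsequence converging locally uniformly to a holomorphic $f : \CC_+ \to \CC_+$. By Corollary~\ref{cor:uniform}, $\tilde g_n$ has the same limit along it. So $f$ is also antiholomorphic, and $f \equiv i$. Hence $f_n \to i$ and $\tilde g_n \to i$ locally uniformly.

By \eqref{eq:compare}, $g_n \to i$ on the positive imaginary axis, and by Vitali's theorem locally uniformly in $\CC_+$. Thus $d(f_n(i),g_n(i)) \to 0$, and the derivatives of $f_n$ and $\overline{g_n}$ at $i$ tend to $0$. By the M\"obius invariance of $|s|$ and $q$, this is the assertion.

(b) We apply Lemma~\ref{lem:Gronwall} to $u = \psi_\pm(\cdot,y_n\zeta)$ with $u(0)=1$. Since $m_\pm(y_n\zeta) \to \eta_\pm$ and $y_n \tau_{t_n} \to 0$, it gives
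\[
	\gamma_{t_n,0}^{-1} \big( \pm m_\pm(t_n,y_n\zeta) \big) \to \pm \eta_\pm
\]
locally uniformly in $\zeta \in \CC_+$. The assertion again follows from the M\"obius invariance.
\end{proof}

\section{Applications to Fermi projections} \label{sec:3}

For a Borel set $I \subset (0,1]$ bounded away from $0$ let
\[
	[I] = \int_I \frac{\ud y}{y}, \qquad
	F_I = -\frac{1}{2\pi} \int_{|y| \in I} G(iy) \ud y = -\frac{1}{\pi} \int_I \frac{H}{H^2+y^2} \ud y.
\]
The operator $F_I$ is self-adjoint and $\|F_I\| \leq 1/2$. We write $\|\cdot\|_p$ for the Schatten (quasi-)norms. If $Z,B,B'$ are contractions and $B,B'$ are of trace class, then telescoping gives
\begin{equation} \label{eq:tele}
	\big| \tr Z (BB^*)^k - \tr Z (B'B'^*)^k \big| \leq 2k \| B - B' \|_1.
\end{equation}
Finally, put
\[
	c_k = \frac{1}{\pi} \int_\RR (2 \cosh \pi \xi)^{-2k} \ud \xi, \quad k \geq 1.
\]
By \eqref{eq:U}, the functional $U_\sigma$ takes the value $c_k \sigma^{2k}$ on $(\lambda(1-\lambda))^k$, and it vanishes on $(1-2\lambda)(\lambda(1-\lambda))^k$.

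\subsection{The contribution of one endpoint}

\begin{proposition} \label{prop:one}
Let $t_n \in X$, $L_n \to \infty$ and $I_n = [e^{-L_n},1]$. Suppose that
\begin{equation} \label{eq:flat}
	\int_{I_n} q_{t_n}(y) \frac{\ud y}{y} = o(L_n).
\end{equation}
Let $D_n = \one_{\leq t_n} F_{I_n} \one_{>t_n}$. Then for every $k \geq 1$
\[
	\tr (D_n D_n^*)^k = c_k \int_{I_n} |s_{t_n}(y)|^{2k} \frac{\ud y}{y} + o(L_n), \qquad
	\tr \sgn(H) (D_n D_n^*)^k = o(L_n).
\]
The same holds with $D_n^*$ in place of $D_n$.
\end{proposition}
\begin{proof}
We drop $t_n$ from the notation, and we let $Z$ be the identity or $\sgn(H)$. We treat $D_n$. For $D_n^*$ the vectors $u_y$ and $v_y$ exchange their roles.

\emph{Step 1: decay between scales.} Let $Y_n = \{ y \in I_n : q(y) \leq 1/2 \}$. By \eqref{eq:flat}, $[I_n \setminus Y_n] = o(L_n)$. So by \eqref{eq:rank1} and \eqref{eq:tele} we may replace $I_n$ by $Y_n$ in the definition of $D_n$. The trace in question is real, and \eqref{eq:rank1} gives
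\[
	\tr Z (D_n D_n^*)^k = \int_{|y_1| \in Y_n} \Theta_n(y_1) \frac{\ud y_1}{|y_1|}.
\]
Here $\Theta_n(y_1)$ is the integral over $|y_2|,\ldots,|y_{2k}| \in Y_n$, with respect to $\prod_{j \geq 2} \ud y_j/|y_j|$, of
\begin{equation} \label{eq:integrand}
	\frac{1}{(4\pi)^{2k}} \Re \bigg( \langle Z u_{y_1}, u_{y_{2k}} \rangle
	\prod_{j=1}^k s(y_{2j-1}) \overline{s(y_{2j})} \langle v_{y_{2j}}, v_{y_{2j-1}} \rangle
	\prod_{j=1}^{k-1} \langle u_{y_{2j+1}}, u_{y_{2j}} \rangle \bigg).
\end{equation}

Let $|y| \neq |y'|$, $x = \big| \log |y/y'| \big|$ and $d_- = d \big( m_-(i|y|), m_-(i|y'|) \big)$. By \eqref{eq:Gram} and \eqref{eq:hyp},
\begin{equation} \label{eq:overlap}
	|\langle u_y, u_{y'} \rangle| =
	\begin{cases}
		\cosh(d_-/2) / \cosh(x/2) & \text{if } yy'>0, \\
		\sinh(d_-/2) / \sinh(x/2) & \text{if } yy'<0.
	\end{cases}
\end{equation}
Let $x_n(y,y') = [Y_n \cap J]$, where $J$ is the interval between $|y|$ and $|y'|$. We have $q \leq 1$ everywhere and $q \leq 1/2$ on $Y_n$, so $d_- \leq x - x_n(y,y')/2$. The same applies to $m_+$. Hence
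\[
	|\langle u_y, u_{y'} \rangle|, \ |\langle v_y, v_{y'} \rangle| \leq 2 e^{-x_n(y,y')/4}.
\]
For $M \geq 0$ the integral of the right-hand side over $\{ |y'| \in Y_n : x_n(y,y') \geq M \}$ with respect to $\ud y'/|y'|$ is at most $32 e^{-M/4}$. Each pair $(y_j,y_{j+1})$ with $j<2k$ contributes such a factor to \eqref{eq:integrand}, and the other factors are bounded by $1$. We integrate successively in $y_{2k},\ldots,y_2$. It follows that $|\Theta_n| \leq C_k$, and that the region where $x_n(y_j,y_{j+1}) \geq M$ for some $j<2k$ contributes at most $C_k e^{-M/4}$ to $\Theta_n$.

\emph{Step 2: good scales.} Choose $\delta_n \to 0$ such that $\delta_n L_n \to \infty$ and the integral in \eqref{eq:flat} is at most $\delta_n^3 L_n$. Call $y \in I_n$ \emph{good} if
\[
	N_y := [y e^{-1/\delta_n}, y e^{1/\delta_n}] \subset I_n
	\quad \text{and} \quad
	\int_{N_y} q(y') \frac{\ud y'}{y'} \leq \delta_n.
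\]
By Fubini's theorem and Chebyshev's inequality, the other points of $I_n$ form a set of logarithmic measure at most $2/\delta_n + 2\delta_n L_n = o(L_n)$. So it is enough to show that for every sequence of good points $\epsilon_n$
\begin{equation} \label{eq:goal}
	\Theta_n(\pm \epsilon_n) =
	\begin{cases}
		\frac{1}{2} c_k |s(\epsilon_n)|^{2k} + o(1) & \text{if } Z = \mathrm{Id}, \\
		o(1) & \text{if } Z = \sgn(H).
	\end{cases}
\end{equation}
Complex conjugation shows that $\Theta_n$ is even, so we take $y_1 = \epsilon_n$.

For fixed $\alpha>0$ and large $n$ we have $d(m_\pm(i\alpha\epsilon_n), m_\pm(i\epsilon_n)) \leq \delta_n$. Consequently,
\begin{equation} \label{eq:const}
	m_\pm(i\alpha\epsilon_n) = m_\pm(i\epsilon_n) + o\big( \Im m_\pm(i\epsilon_n) \big).
\end{equation}
It follows that $s(\alpha\epsilon_n) = s(\epsilon_n) + o(1)$. By \eqref{eq:Gram} and \eqref{eq:overlap} it also follows that for $\alpha,\alpha'>0$
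\begin{equation} \label{eq:limGram}
	\langle u_{\alpha\epsilon_n}, u_{\alpha'\epsilon_n} \rangle \to \frac{2\sqrt{\alpha\alpha'}}{\alpha+\alpha'}, \qquad
	\langle u_{\alpha\epsilon_n}, u_{-\alpha'\epsilon_n} \rangle \to 0 \quad (\alpha \neq \alpha'),
\end{equation}
and likewise for the vectors $v_y$.

\begin{claim} \label{clm:sign}
For $\alpha,\alpha'>0$ we have $\Re \langle \sgn(H) u_{\alpha\epsilon_n}, u_{\alpha'\epsilon_n} \rangle \to 0$, and likewise for the vectors $v_y$.
\end{claim}

We start from the identity
\begin{equation} \label{eq:Krein}
	(w-z) G(w) f_\pm(z) = f_\pm(w) - f_\pm(z) - \frac{m_\pm(w) - m_\pm(z)}{m_+(w) + m_-(w)} \big( f_+(w) + f_-(w) \big).
\end{equation}
Indeed, the right-hand side is glued from two combinations of solutions which have the same data $(u,u^{[1]})$ at $t_n$. So it lies in the domain of $H$, and $H-w$ maps it to $(w-z) f_\pm(z)$. For $z,w \in \CC_+$ the norm of the last term in \eqref{eq:Krein}, divided by $\|f_\pm(z)\|$, is at most
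\[
	\frac{|m_\pm(w) - m_\pm(z)|}{\sqrt{\Im m_\pm(w) \Im m_\pm(z)}} \sqrt{\frac{\Im z}{\Im w}}.
\]
Let $e_\alpha$ be $f_\pm(i\alpha\epsilon_n)$ divided by its norm, so that $e_\alpha$ is $u_{\alpha\epsilon_n}$ or $\overline{v_{\alpha\epsilon_n}}$. Since $H$ is real, it suffices to prove the claim for $e_\alpha$. Put $H_n = H/\epsilon_n$. By \eqref{eq:Krein} and \eqref{eq:const}, for positive $\beta \neq \alpha$ we have in norm
\begin{equation} \label{eq:reslim}
	(H_n - i\beta)^{-1} e_\alpha = \frac{\sqrt{\alpha/\beta} \, e_\beta - e_\alpha}{i(\beta-\alpha)} + o(1).
\end{equation}
Together with \eqref{eq:limGram} this gives $\langle (H_n - i\beta)^{-1} e_\alpha, e_\alpha \rangle \to i/(\alpha+\beta)$. So the spectral measure of $H_n$ for $e_\alpha$ converges vaguely to the Cauchy distribution with parameter $\alpha$. The limit has total mass one and no atom, so no mass escapes to $\infty$ or to $0$. The functions
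\[
	\phi_M(\lambda) = \frac{2}{\pi} \int_{1/M}^M \frac{\lambda}{\lambda^2+\beta^2} \ud \beta
\]
are bounded by $1$ and tend to $\sgn$ locally uniformly on $\RR \setminus \{0\}$. Hence
\begin{equation} \label{eq:tight}
	\lim_{M \to \infty} \limsup_{n \to \infty} \big\| \big( \sgn(H) - \phi_M(H_n) \big) e_\alpha \big\| = 0.
\end{equation}
Let $e = e_\alpha \pm e_{\alpha'}$. By \eqref{eq:reslim} and \eqref{eq:limGram}, $\langle (H_n-i\beta)^{-1} e, e \rangle$ has a purely imaginary limit for $\beta \neq \alpha,\alpha'$. By bounded convergence,
\[
	\langle \phi_M(H_n) e, e \rangle = \frac{2}{\pi} \int_{1/M}^M \Re \langle (H_n - i\beta)^{-1} e, e \rangle \ud \beta \to 0.
\]
So \eqref{eq:tight} gives $\langle \sgn(H) e, e \rangle \to 0$, and the claim follows by polarization.

\emph{Step 3: the limit.} Write $y_j = \pm \epsilon_n e^{\xi_j}$ with $\xi_1=0$. Goodness gives $[N_{\epsilon_n} \setminus Y_n] \leq 2\delta_n$. So by Step~1, for fixed $M$ and large $n$ the region $\max_j |\xi_j| > 2kM+1$ contributes at most $C_k e^{-M/4}$ to $\Theta_n(\epsilon_n)$. In the complementary box the conditions $|y_j| \in Y_n$ remove a set of measure $o(1)$, and bounded convergence applies.

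If some $y_j$ is negative, then two consecutive variables have opposite signs, and \eqref{eq:integrand} tends to $0$ almost everywhere by \eqref{eq:limGram}. Suppose that all $y_j$ are positive. Then the two products in \eqref{eq:integrand} together equal
\[
	|s(\epsilon_n)|^{2k} \prod_{j=1}^{2k-1} \sech \frac{\xi_{j+1}-\xi_j}{2} + o(1).
\]
For $Z = \sgn(H)$, Claim~\ref{clm:sign} shows that \eqref{eq:integrand} tends to $0$. For $Z = \mathrm{Id}$ the remaining factor tends to $\sech(\xi_{2k}/2)$. In that case, letting $M \to \infty$, we find that $\Theta_n(\epsilon_n)$ equals, up to $o(1)$, the number $|s(\epsilon_n)|^{2k}$ times the value at $0$ of the $2k$-fold convolution of $\frac{1}{4\pi} \sech(\cdot/2)$. The Fourier transform of the last function is $(2\cosh \pi\xi)^{-1}$, so this value is $c_k/2$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Trace asymptotics for intervals}

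Put $B_\Lambda = \one_\Lambda P \one_{\Lambda^c}$. Since $P$ is a projection, $T_\Lambda (1 - T_\Lambda) = B_\Lambda B_\Lambda^*$.

\begin{lemma} \label{lem:Schatten}
Let $\Lambda = (l,r]$ with $l \leq 0 < r$. Suppose that $0 \in \calA_+$, and if $l<0$, that also $0 \in \calA_-$. Let $\rho = \max(\tau_l,\tau_r)$, $\epsilon \in (0,1)$, $I = [\rho^{-1+\epsilon},1]$ and $p \in (0,1]$. Then
\[
	\| B_\Lambda \|_p^p \leq C_p (1 + \log \rho), \qquad
	\| B_\Lambda - \one_\Lambda F_I \one_{\Lambda^c} \|_1 \leq C (1 + \epsilon \log \rho),
\]
where $C$ does not depend on $\epsilon$.
\end{lemma}
\begin{proof}
By \eqref{eq:IR} and reflection,
\begin{equation} \label{eq:IR2}
	|y| \, \| \one_\Lambda G(iy) \| \leq C \min \big( 1, (|y|\rho)^{1/2} \big), \quad 0 < |y| \leq 1.
\end{equation}
Let $E_0 = \min(0, \inf \spec H) - 1$, and let $\Gamma$ be the polygonal path through $i$, $E_0+i$, $E_0-i$, $-i$. Since $0$ is not an eigenvalue, Cauchy's formula and the spectral theorem show that $P$ is the strong limit of $-\frac{1}{2\pi i} \int_\Gamma G(z) \ud z + F_{[\delta,1]}$ as $\delta \downarrow 0$. By \eqref{eq:kernel} the rank of $\one_\Lambda G(z) \one_{\Lambda^c}$ is at most $2$. So by \eqref{eq:IR2} the integrals in
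\begin{equation} \label{eq:contour}
	B_\Lambda = -\frac{1}{2\pi i} \int_\Gamma \one_\Lambda G(z) \one_{\Lambda^c} \ud z
	- \frac{1}{2\pi} \int_{-1}^1 \one_\Lambda G(iy) \one_{\Lambda^c} \ud y
\end{equation}
converge in trace norm. Integrating \eqref{eq:IR2} against $\ud y/|y|$ over $|y| < \rho^{-1+\epsilon}$, we get the second bound.

Let $z_0 \notin \RR$ be at distance at least $R$ from $\spec H$, and let $\Gamma_0 \ni z_0$ be a segment of length at most $R/2$. On $\Gamma_0$ we have $G(z) = \sum_{j \geq 0} (z-z_0)^j G(z_0)^{j+1}$. The commutator of $\one_\Lambda$ and $G(z_0)$ has rank at most $4$. So $\one_\Lambda G(z_0)^{j+1} \one_{\Lambda^c}$ has rank at most $4(j+1)$, and its norm is at most $R^{-j} \| \one_\Lambda G(z_0) \|$. Since $\|\cdot\|_p^p$ is subadditive,
\[
	\bigg\| \int_{\Gamma_0} \one_\Lambda G(z) \one_{\Lambda^c} \ud z \bigg\|_p^p
	\leq \big( R \| \one_\Lambda G(z_0) \| \big)^p \sum_{j \geq 0} 4(j+1) 2^{-jp}.
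\]
We cut $\Gamma$ into finitely many such segments with $R=1$. We cut the vertical path in \eqref{eq:contour} into the segments $2^{-j-1} \leq \pm y \leq 2^{-j}$, with $z_0 = \pm i 2^{-j}$ and $R = 2^{-j}$. The first bound now follows from \eqref{eq:IR2}.
\end{proof}

We call a Borel function $h : [0,1] \to \RR$ \emph{admissible} if it is continuous almost everywhere and $|h(\lambda)| \leq C (\lambda(1-\lambda))^p$ for some $p \in (0,1]$. All the functions $h_\alpha$ are admissible, and so are the indicators of compact subintervals of $(0,1)$.

\begin{theorem} \label{thm:main}
Let $E \in \calA_+ \cap \calA_-$, let $\sigma$ be given by \eqref{eq:sigma}, and let $h$ be admissible. Then for $l \leq 0 \leq r$
\[
	\tr h \big( T_{(l,r]} \big) = U_1(h) \log (\tau_l \tau_r) + U_\sigma(h) \Big| \log \frac{\tau_r}{\tau_l} \Big| + o \big( \log (\tau_l \tau_r) \big)
\]
as $r-l \to \infty$.
\end{theorem}
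\begin{proof}
Take intervals $\Lambda_n = (l_n,r_n]$ with $r_n - l_n \to \infty$. Then $\rho_n = \max(\tau_{l_n},\tau_{r_n}) \to \infty$. It suffices to prove the formula along a subsequence. After passing to one and possibly reflecting, we may assume that
\[
	\rho_n \leq C \tau_{r_n}, \qquad \frac{\log \tau_{l_n}}{\log \rho_n} \to \varkappa \in [0,1].
\]
From now on we omit the index $n$. We have to show that
\begin{equation} \label{eq:target}
	\frac{\tr h(T_\Lambda)}{\log \rho} \to (1+\varkappa) U_1(h) + (1-\varkappa) U_\sigma(h).
\end{equation}

\emph{Step 1: separation of the endpoints.} Fix $\epsilon \in (0,1)$. Put $I = [\rho^{-1+\epsilon},1]$, $F = F_I$ and
\[
	D_r = \one_{\leq r} F \one_{>r}, \qquad D_l = \one_{>l} F \one_{\leq l}, \qquad A = \one_{\leq l} F \one_{>r}.
\]
Then $\one_\Lambda F \one_{\Lambda^c} = D_r + D_l - A - A^*$. For $|y| \in I$ the rank one operator $\one_{\leq l} G(iy) \one_{>r}$ has norm at most $C \rho^{-\epsilon/2}/|y|$ by \eqref{eq:leak}. Hence $\|A\|_1 \to 0$, and Lemma~\ref{lem:Schatten} gives
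\begin{equation} \label{eq:approx}
	\limsup \frac{\| B_\Lambda - D_r - D_l \|_1}{\log \rho} \leq C \epsilon.
\end{equation}

Let $|y|,|y'| \in I$. The norm of $\one_{\leq l} G(iy) G(iy') \one_{>r}$ is at most $1/|yy'|$. By the resolvent identity it is also at most $C \rho^{-\epsilon/2} (|y|^{-1} + |y'|^{-1})/|y-y'|$. We take the geometric mean of these bounds and obtain
\[
	\| \one_{\leq l} F^2 \one_{>r} \|
	\leq C \rho^{-\epsilon/4} \iint_{|y|,|y'| \in I} \bigg( \frac{|y|+|y'|}{|y-y'|} \bigg)^{1/2} \frac{\ud y \ud y'}{|yy'|}
	= O \big( \rho^{-\epsilon/4} \log^2 \rho \big).
\]
Therefore,
\[
	D_l^* D_r = \one_{\leq l} F \one_\Lambda F \one_{>r} = \one_{\leq l} F^2 \one_{>r} - \one_{\leq l} F A - A F \one_{>r}
\]
tends to $0$ in norm. Moreover, $D_r D_l^* = 0$, so $(D_r+D_l)(D_r+D_l)^* = D_r D_r^* + D_l D_l^*$. Each mixed term in the $k$th power of this operator contains the factor $D_l^* D_r$ or its adjoint. Its first factor has trace norm $O(\log \rho)$ by \eqref{eq:rank1}. So the mixed terms have trace norm $o(\log \rho)$. By \eqref{eq:tele} and \eqref{eq:approx}, for $Z \in \{\mathrm{Id}, \sgn(H)\}$
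\begin{equation} \label{eq:split}
	\limsup \frac{\big| \tr Z (B_\Lambda B_\Lambda^*)^k - \tr Z (D_r D_r^*)^k - \tr Z (D_l D_l^*)^k \big|}{\log \rho} \leq C k \epsilon.
\end{equation}

\emph{Step 2: moments.} Write $y = \rho^{-x}$ with a fixed $x \in (0,1-\epsilon)$, $x \neq \varkappa$. Then $y \to 0$ and $y \tau_r \to \infty$. Moreover, $y \tau_l$ tends to $\infty$ if $x<\varkappa$ and to $0$ if $x>\varkappa$. By Theorem~\ref{thm:transp},
\[
	q_r(y) \to 0, \qquad q_l(y) \to 0, \qquad |s_r(y)| \to 1, \qquad
	|s_l(y)| \to \begin{cases} 1 & \text{if } x<\varkappa, \\ \sigma & \text{if } x>\varkappa. \end{cases}
\]
By bounded convergence in $x$, condition \eqref{eq:flat} holds at both endpoints with $L = (1-\epsilon) \log \rho$. We apply Proposition~\ref{prop:one} in \eqref{eq:split} and then let $\epsilon \downarrow 0$. This gives
\[
	\frac{\tr (B_\Lambda B_\Lambda^*)^k}{\log \rho} \to c_k \big( 1 + \varkappa + (1-\varkappa) \sigma^{2k} \big), \qquad
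	\frac{\tr \sgn(H) (B_\Lambda B_\Lambda^*)^k}{\log \rho} \to 0.
\]
Since $\sgn(H) = 1-2P$, these relations are \eqref{eq:target} for $h(\lambda) = (\lambda(1-\lambda))^k$ and for $h(\lambda) = (1-2\lambda)(\lambda(1-\lambda))^k$.

\emph{Step 3: admissible functions.} As $B_\Lambda$ is compact, the spectrum of $T_\Lambda$ in $(0,1)$ consists of eigenvalues $\lambda_j$. By Step~2, all moments of the measures
\[
	\frac{1}{\log \rho} \sum_j \lambda_j (1-\lambda_j) \delta_{\lambda_j}
\]
converge. So these measures converge weakly on $[0,1]$, and by \eqref{eq:U} their limit is absolutely continuous. Hence \eqref{eq:target} holds for all admissible $h$ vanishing near $0$ and $1$. For a general admissible $h$ and $\delta>0$, Lemma~\ref{lem:Schatten} gives
\[
	\sum_{\lambda_j(1-\lambda_j) < \delta} |h(\lambda_j)| \leq C \delta^{p/2} \| B_\Lambda \|_p^p \leq C_p \delta^{p/2} (1 + \log \rho).
\]
The corresponding parts of $U_1(h)$ and $U_\sigma(h)$ also tend to $0$ with $\delta$. This proves \eqref{eq:target}.
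\end{proof}

The next theorem needs information on one half-line only.

\begin{theorem} \label{thm:half}
Let $E \in \calA_+$.
\begin{enumerate}
\item[(a)] Let $T^+_r = \one_{(0,r]} \one_{(-\infty,E)}(H_+) \one_{(0,r]}$. For every admissible $h$
\[
	\lim_{r \to \infty} \frac{\tr h(T^+_r)}{\log K_r(E,E)} = U_1(h).
\]
\item[(b)] For the operator $H$ on the whole line and every $\alpha>0$
\[
	\liminf_{r \to \infty} \, \inf_{l \leq 0} \frac{S_\alpha \big( (l,r] \big)}{\log K_r(E,E)} \geq \frac{1+\alpha}{12\alpha}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:ELS} we may replace $K_r(E,E)$ by $\rho = \tau_r$. We use the notation of the previous proof with $\Lambda = (0,r]$.

(a) On the half-line $\one_\Lambda F \one_{\Lambda^c} = D_r$. So \eqref{eq:split} holds with $D_l=0$, by Lemma~\ref{lem:Schatten} and \eqref{eq:tele}. Steps 2 and 3, applied to the endpoint $r$ alone, use only $0 \in \calA_+$ and give the limit $U_1(h)$.

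(b) Let $B = \one_{(0,r]} P \one_{>r} = B_{(0,r]} \one_{>r}$. We have $\one_{(0,r]} F \one_{>r} = D_r - A$ and $\|A\|_1 \to 0$. As before, Lemma~\ref{lem:Schatten}, Theorem~\ref{thm:transp}(a) and Proposition~\ref{prop:one} give $\tr (BB^*)^k / \log \rho \to c_k$. Let $x_j \in (0,1/4]$ be the non-zero eigenvalues of $BB^*$. Then the measures $(\log \rho)^{-1} \sum_j x_j \delta_{x_j}$ converge weakly.

Write $h_\alpha(\lambda) = g(\lambda(1-\lambda))$, where $g$ is continuous and increasing on $[0,1/4]$ and $g(0)=0$. The function $g(x)/x$, set to $0$ at $0$, is non-negative and lower semicontinuous. Hence
\[
	\liminf_{r \to \infty} \frac{\tr g(BB^*)}{\log \rho} \geq \frac{1}{\pi} \int_\RR g \big( (2\cosh \pi\xi)^{-2} \big) \ud \xi = U_1(h_\alpha).
\]
For every $l \leq 0$ we have $B = \one_{(0,r]} B_{(l,r]} \one_{>r}$. So the singular values of $B_{(l,r]}$ dominate those of $B$, and $S_\alpha((l,r]) \geq \tr g(BB^*)$.
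\end{proof}

\subsection{Bounded coefficients}

\begin{corollary} \label{cor:bdd}
Suppose that the sequences $(a_x),(b_x)$, or the potential $V$, are bounded.
\begin{enumerate}
\item[(a)] For almost every $E \in \calA_+ \cup \calA_-$ and every $\alpha>0$
\[
	\liminf_{r \to \infty} \frac{S_\alpha\big( (-r,r] \big)}{\log r} \geq \frac{1+\alpha}{12\alpha}.
\]
\item[(b)] For almost every $E \in \calA_+ \cap \calA_-$ and every admissible $h$
\begin{equation} \label{eq:bdd}
	\tr h \big( T_{(-l,r]} \big) = U_1(h) \log \big( r(1+l) \big) + U_\sigma(h) \log \frac{r}{1+l} + o(\log r)
\end{equation}
as $r \to \infty$, uniformly in $0 \leq l \leq r$. In particular, \eqref{eq:intro} holds.
\end{enumerate}
\end{corollary}
\begin{proof}
In view of Theorems~\ref{thm:main} and \ref{thm:half}, formula \eqref{eq:ELS} and reflection, it suffices to show that $\log \tau_t / \log t \to 1$ as $t \to \infty$ for almost every $E \in \calA_+$.

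For the lower bound we use $W(\theta,\varphi) = 1$ at the energy $E$. On $\ZZ$ it shows that the sum of $\varphi^2 + \theta^2$ over two consecutive points is at least $2/\sup_x a_x$. On $\RR$ every solution satisfies $\int_x^{x+1} |u'|^2 \leq C \int_x^{x+1} |u|^2$, so that $1 \leq C \int_x^{x+1} (\varphi^2+\theta^2)$. In both cases $t \leq C \tau_t$.

For the upper bound we follow Last and Simon \cite{LS}. Let $\mu$ be the measure in the Herglotz representation of $m_+$. Let $E_0 = -\|H\|-1$ on $\ZZ$ and $E_0 = -\|V\|_\infty - 1$ on $\RR$. The eigenfunction expansion of $H_+$ gives
\[
	\int_\RR \frac{\varphi(x,\lambda)^2}{\lambda - E_0} \ud \mu(\lambda) = (H_+ - E_0)^{-1}(x,x) \leq 1, \quad x>0.
\]
Hence $\sum_{j \geq 1} j^{-2} 2^{-j} K_{2^j}(E,E) < \infty$ for $\mu$-almost every $E$. The density of $\mu$ is positive almost everywhere on $\calA_+$, so the series converges for almost every $E \in \calA_+$. By monotonicity and \eqref{eq:ELS} we then have $\tau_t = O(t \log^2 t)$.
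\end{proof}

\section{Examples} \label{sec:4}

If $m_\pm$ extend continuously to a real neighbourhood of $E$ with values in $\CC_+$, then $E \in \calA_+ \cap \calA_-$. If in addition $\tau_t$ is comparable with $1+|t|$, then Theorem~\ref{thm:main} gives \eqref{eq:bdd} at this particular energy.

\subsection{Decaying potentials}

\begin{example}[Integrable potentials]
Let $V \in L^1(\RR)$ and $E = k^2 > 0$. The Jost solutions $j_\pm(x) \sim e^{\pm ikx}$ depend continuously on $k \neq 0$ in the closed upper half-plane, and $\Im m_\pm(E+i0) = k/|j_\pm(0)|^2$. So \eqref{eq:bdd} holds at \emph{every} $E>0$, and $\sigma = 2k/|W(j_+,j_-)|$ is the modulus of the usual transmission coefficient. For $l=r$ this extends the one-dimensional result of \cite{MS} from compactly supported to integrable potentials and from $\alpha>1$ to all $\alpha>0$. Extensions of both kinds were expected in \cite{MS}.
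\end{example}

\begin{example}[Square integrable potentials]
Let $V \in L^2(\RR)$ be bounded. Deift and Killip \cite{DK} proved that on each half-line $(0,\infty)$ is an essential support of the absolutely continuous spectrum. So \eqref{eq:bdd} holds for almost every $E>0$. No asymptotics of solutions are needed.
\end{example}

\subsection{Defects and junctions}

\begin{example}[A defective bond]
Let $b_x \equiv 0$, $a_0 = a$, and $a_x = 1$ for $x \neq 0$. For $E = 2\cos k$ with $k \in (0,\pi)$ one finds $\eta_+ = -a^2 e^{-ik}$ and $\eta_- = e^{ik}$. Hence for every $E \in (-2,2)$
\[
	\lim_{r \to \infty} \frac{S_1 \big( (0,r] \big)}{\log r} = \frac{1 + c(\sigma)}{6},
	\quad \text{where} \quad
	\sigma^2 = \frac{a^2 (4-E^2)}{(1+a^2)^2 - a^2 E^2}.
\]
At $E=0$ we get $\sigma = 2/(a + a^{-1})$, which is the parameter of \cite{EP, PE}.
\end{example}

\begin{example}[A junction of two crystals]
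Suppose that the coefficients agree with one periodic pattern near $-\infty$ and with another one near $+\infty$. Let $E$ be an energy at which both discriminants lie in $(-2,2)$. By Floquet theory, $m_\pm$ extend continuously near $E$ with values in $\CC_+$, and $\tau_t$ is comparable with $1+|t|$. So \eqref{eq:bdd} holds at $E$, whatever the coefficients are in between.
\end{example}

\subsection{Unbounded Jacobi parameters}

Let $\mu$ be a determinate probability measure whose support is infinite and bounded below. Let $H_+$ be its Jacobi matrix and $a_0=1$. Then $m_+$ is the Stieltjes transform of $\mu$, and $K_n$ is the usual Christoffel--Darboux kernel. Let $N_n(E)$ be the number of points below $E$ in the orthogonal polynomial ensemble of size $n$ associated with $\mu$. The determinantal formula for the variance reads $\Var N_n(E) = \tr T_n^+ (1 - T_n^+)$. So Theorem~\ref{thm:half}(a) gives
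\[
	\lim_{n \to \infty} \frac{\Var N_n(E)}{\log K_n(E,E)} = \frac{1}{2\pi^2}, \quad E \in \calA_+.
\]
This is a counterpart, for a test function with a jump, of the variance estimates in \cite{Sw}.

\begin{example}[Laguerre-type weights]
Let $\mu$ have density proportional to $x^\gamma e^{-x^\kappa}$ on $(0,\infty)$, where $\gamma>-1$ and $\kappa \in \{2,3,\ldots\}$. The density is smooth and positive, so $(0,\infty) \subset \calA_+$. For $E>0$ the kernel $K_n(E,E)$ is comparable with $n^{1-1/(2\kappa)}$, see \cite[Section 4]{Sw}. Thus
\[
	\lim_{n \to \infty} \frac{\tr h_1(T_n^+)}{\log n} = \frac{1}{6} \bigg( 1 - \frac{1}{2\kappa} \bigg), \quad E>0.
\]
So for unbounded coefficients the Christoffel--Darboux kernel in Theorem~\ref{thm:half} cannot be replaced by the length of the interval.
\end{example}

\end{document}
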